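\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\title{On the surface of rational functions with monodromy group $M_{11}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a closed formula for a two-parameter family of rational functions of degree 12 with monodromy group $M_{11}$. It contains all covers of type $(2A,2A,2A,2A,3A)$, as well as K\"onig's family of type $(2A,2A,3A,5A)$. We deduce an equation for the reduced Hurwitz surface of the five-point covers and answer two questions of K\"onig. The surface has Kodaira dimension 1, so it is not rational. Nevertheless, the covers defined over $\qq$ are Zariski dense in it.
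\end{abstract}

\section{Theoretical background}\label{back}
We first fix terminology and list the facts about $M_{11}$ that will be used. For covers and Hurwitz spaces we refer to \cite{MM} and \cite{Voe}.

The monodromy group of $f=P/Q\in\cc(x)$ is the Galois group of $P(x)-tQ(x)$ over $\cc(t)$. The \emph{type} of $f$ is the unordered tuple of conjugacy classes of its branch cycles. Two functions are \emph{equivalent} if they differ by complex fractional linear transformations in $x$ and in $t$. The equivalence classes of a given type with $r$ branch points are the points of the reduced Hurwitz space, all of whose components have dimension $r-3$.

Throughout, $M_{11}$ acts 3-transitively on 12 points. Its non-trivial classes are as follows (see \cite{Atlas} for this and the next paragraph).
\[
\begin{array}{c|ccccccc}
\text{class}&2A&3A&4A&5A&6A&8A,8B&11A,11B\\ \hline
\text{cycle structure}&2^4.1^4&3^3.1^3&4^2.2^2&5^2.1^2&6.3.2.1&8.4&11.1\\
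\text{index}&4&6&8&8&8&10&10
\end{array}
\]
For a rational function of degree 12, the indices of the branch cycles add up to 22.

The classes $8A,8B$ are algebraically conjugate, and so are $11A,11B$. An element of order 3 has a centralizer of order 18. An element of order 4, 5 or 6 lies in a subgroup $S_5$, hence is a product of two involutions. The transitive maximal subgroups are $M_{10}=A_6.2$ and $3^2{:}SD_{16}$. The group $M_{11}$ is its own normalizer in $S_{12}$. Thus, if $P/Q$ has monodromy group $M_{11}$, then $P-tQ$ has regular Galois group $M_{11}$ over any field containing the coefficients. Finally, $M_{11}$ is the automorphism group of the unique $3$-$(12,6,2)$ design, and is transitive on its 22 blocks with stabilizer $A_6$.

We need a model of this design. As its 12 points we take the lines of the affine plane $\ff_3^2$, namely the vertical lines $[j]=\{j\}\times\ff_3$ and the lines $[i,m]=\{(j,ij+m)\mid j\in\ff_3\}$ of slope $i$. The blocks are the following eleven sets and their complements:
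\begin{itemize}
\item $U_i$, for $i=1,2$: the vertical lines and the lines of slope $i$;
\item $V_P$, for $P\in\ff_3^2$: the vertical and the horizontal line through $P$, and the four lines of slope 1 or 2 which miss $P$.
\end{itemize}
Any two of the eleven sets share exactly three lines, so this is the Hadamard 3-design. The subgroup $3^2{:}SD_{16}$ acts by affine maps. The involutions of $SD_{16}$ are signed permutation matrices.

\section{Overview of known $M_{11}$-covers}
The first regular realizations of $M_{11}$ over $\qq$ came from $M_{12}$-covers, see \cite[Chapter I.9.4]{MM} and \cite{Malle}. The type $(2A,3A,3A,3A)$ has a rational Hurwitz curve, see \cite{De} and \cite[Section 2]{K}. K\"onig computed the one-dimensional family of type $(2A,2A,3A,5A)$ by $p$-adic interpolation. He showed in \cite[Theorem 1]{K} that its member
\begin{equation}\label{koenig}
(x^2-x-1)^5(x^2-x-1/16)-t\,x^3(x-1)^3(x^3-2)
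\end{equation}
has Galois group $M_{11}$ over $\qq(t)$. For later applications of this polynomial see \cite{K2} and \cite{KNS}.

By the table above, the only type in degree 12 with more than four branch points is
\[\mathbf C=(2A,2A,2A,2A,3A).\]
Generating tuples of this type with product 1 exist, and form one braid orbit of length 2376 (\cite[Table 2]{MSV}). We will use only their existence. K\"onig interpolated an equation of degrees 14, 16 and 19 for the reduced Hurwitz surface $\cH$ of $\mathbf C$, and gave two covers over $\qq$ (\cite[Theorem 4]{K}). In \cite[Section 3.2]{K} he asked whether there are infinitely many inequivalent ones, and whether $\cH$ is a rational surface. We know of no later progress on either question.

Theorem \ref{main} below gives the whole two-dimensional family in closed form, with \eqref{koenig} as one member. Theorem \ref{surface} settles both questions.

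The method is to apply the residue theorem on the degree 22 cover given by the blocks. K\"onig used this cover to certify the Galois group of \eqref{koenig}. The idea of combining an invariant design with Puiseux expansions at infinity goes back to Fried's work on Davenport's problem \cite{Fr}; see also the explicit factorizations of Cassou-Nogu\`es and Couveignes \cite{CC}.

\section{A two-parameter family of rational functions with $M_{11}$-monodromy}
\subsection{The formula}
Let $\omega=e^{2\pi\sqrt{-1}/3}$. The index $j$ runs over $\ff_3$, and we always write $k=j+1$, $l=j+2$. Unmarked sums and products are over $j$.

A \emph{datum} $\dd=(\beta_0,\beta_1,\beta_2;c_0,c_1,c_2;q_1,q_2)$ consists of three non-zero complex numbers $\beta_j$ and five distinct complex numbers $c_j,q_i$. Put $c(x)=\prod(x-c_j)$ and
\begin{gather*}
x_j=c_j-q_1,\qquad y_j=c_j-q_2,\qquad \delta=q_1-q_2,\qquad \Delta=\prod(c_j-c_k),\\
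X=\prod x_j,\qquad Y=\prod y_j,\qquad \Pi=\prod\beta_j,\qquad \kappa=\sum\beta_j^3,\\
A_j=\omega^{-j}\beta_j/x_j,\qquad B_j=\omega^{j}\beta_j/y_j,\qquad S=\sum A_j,\qquad T=\sum B_j.
\end{gather*}
Suppose that $ST\ne0$ and
\begin{equation}\label{cube}
\beta_j^3\,c'(c_j)=\kappa\,x_jy_j\qquad\text{for all }j.
\end{equation}
Then $\kappa\neq0$, and we set
\begin{gather}
\lambda=-\frac{XYST}{\kappa\delta},\qquad \alpha_1=\lambda T,\qquad\alpha_2=-\lambda S,\label{alpha}\\
\nu=-\frac{\Pi\Delta ST}{\kappa^2},\qquad \mu_j=1-\frac{\lambda\nu}{\delta^2}(A_kB_l-A_lB_k),\qquad N_j=\frac{A_jB_j\mu_j}{ST}.\label{mu}
\end{gather}
We call $\dd$ \emph{admissible} if in addition all $\mu_j$ are non-zero. Define $\gamma_i,\eta_i$ ($i=0,1,2$) by Fourier inversion from
\begin{align}
-\gamma_0+\omega^{-j}\gamma_1+\omega^j\gamma_2&=3\nu\beta_j(N_k-N_l)+c_j-q_1-q_2-\frac{\omega^{-j}\alpha_1y_j}{\delta x_j}+\frac{\omega^j\alpha_2x_j}{\delta y_j},\label{gamma}\\
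\eta_0+\omega^{j}\eta_1+\omega^{-j}\eta_2&=3\nu^2\beta_k\beta_l(N_j-N_kN_l)-\omega^{-j}\alpha_1-\omega^j\alpha_2-\frac{\alpha_1\alpha_2}{\delta^2}.\label{eta}
\end{align}
With $\xi_0=x$, $\xi_i=\alpha_i/(q_i-x)$ for $i=1,2$, and $(\epsilon_0,\epsilon_1,\epsilon_2)=(1,-1,-1)$, let
\begin{equation}\label{formula}
f_\dd(x)=\sum_{i=0}^2\epsilon_i\Big((\xi_i-\gamma_i)^3-3\eta_i\xi_i\Big)+XY\sum_j\frac{\mu_j^3}{c'(c_j)(x-c_j)}.
\end{equation}
This function has triple poles at $\infty,q_1,q_2$ and simple poles at the $c_j$, so its degree is 12.

The equivalence class of $f_\dd$ is unchanged if we scale $\beta$, or apply one affine map to all $c_j,q_i$. Let $\cX$ be the variety of admissible data modulo these operations. By Lagrange interpolation, \eqref{cube} says that
\begin{equation}\label{lagr}
\kappa(x-q_1)(x-q_2)=\sum\beta_j^3(x-c_k)(x-c_l),
\end{equation}
or equivalently that
\begin{equation}\label{conic}
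\sum\beta_j^3x_kx_l=0,\qquad \kappa\delta=-\sum(\kappa-\beta_j^3)x_j.
\end{equation}
So $\cX$ is an open subset of a conic bundle over the projective $\beta$-plane. Finally put
\[
\ell_j=\beta_k+\beta_l,\quad \ell_j'=\omega\beta_k+\omega^2\beta_l,\quad \ell_j''=\omega^2\beta_k+\omega\beta_l,\quad
\varphi_j=\ell_j'\ell_j''(\beta_j\ell_j'+\ell_j\ell_j''),
\]
and let $\cV\subset\cX$ be defined by
\begin{equation}\label{line}
\sum\varphi_jx_j=0.
\end{equation}
Thus one finds the points of $\cV$ by choosing $\beta$ and intersecting a conic with a line.

\begin{thm}\label{main}
The variety $\cV$ is an irreducible surface, and the following hold.
\begin{itemize}
\item[a)] For every $\dd\in\cV$, the monodromy group of $f_\dd$ is contained in $M_{11}$. It equals $M_{11}$, except possibly when the type is $(3A,4A,4A)$. On a dense open subset of $\cV$ the type is $\mathbf C$.
\item[b)] Conversely, every rational function of degree 12 with monodromy group $M_{11}$ and exactly one branch point of class $3A$ is equivalent to $f_\dd$ for some $\dd\in\cV$.
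\item[c)] Every $f\in\qq(x)$ of degree 12 with monodromy group $M_{11}$ is equivalent to $f_\dd$ for some $\dd\in\cX$. One can take $\dd\in\cV$ unless the type is $(2A,3A,3A,3A)$.
\end{itemize}
\end{thm}
The proof occupies the next three subsections.

\subsection{Residues on the curve of blocks}
Let $f$ have monodromy group $M_{11}$ and type $\mathbf C$ or $(2A,3A,3A,3A)$, with a branch point of class $3A$ at $t=\infty$. Expand the roots of $f(x)=t$ as series in $\sigma=t^{-1/3}$. A \emph{labelling} indexes these roots $r_L$ by the lines $L$ of $\ff_3^2$ in such a way that the monodromy group preserves our design and $\sigma\mapsto\omega\sigma$ acts as translation by $(0,1)$. Labellings exist because all elements of order 3 are conjugate. After a fractional linear change of $x$,
\begin{gather*}
r_{[0,m]}=\omega^{-m}\sigma^{-1}+O(1),\qquad r_{[i,m]}=q_i+\alpha_i\omega^m\sigma+O(\sigma^2)\quad(i=1,2),\\
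r_{[j]}=c_j+\rho_j\sigma^3+O(\sigma^6).
\end{gather*}
Here the $c_j,q_i$ are distinct and $\alpha_i\rho_j\ne0$. For the moment these expansions define the $\alpha_i$; we will see that \eqref{alpha} holds.

Let $Z\to\pp^1$ be the connected cover of degree 22 given by the action on blocks. The reflection $(j,m)\mapsto(-j,m)$ and a translation act on the blocks with cycle structures $2^8.1^6$ and $3^6.1^4$. Since $4\cdot8+12=8+3\cdot12=44$, the curve $Z$ has genus 1. Taking complements of blocks defines an involution $\tau$ of $Z$. No cycle of either permutation contains a block together with its complement. Hence $\tau$ has no fixed points, and is translation by a point of order 2.

Over $t=\infty$ there are four unramified points $U_i^\pm$ and six points $V_j^\pm$ with local parameter $\sigma$. The sign $+$ refers to the blocks $U_i$ and $V_{(j,0)}$, and the sign $-$ to their complements. Fix a holomorphic differential $dz\ne0$ on $Z$. It is $\tau$-invariant and has no zeros, so
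\[dz=(\beta_j+O(\sigma))\,d\sigma\quad\text{at }V_j^\pm,\qquad\beta_j\ne0.\]
This attaches a datum $\dd$ to the labelled function $f$.

\begin{prop}\label{res}
The datum $\dd$ is admissible, $f-f_\dd$ is constant, and
\[
E:=\kappa\delta^2\sum\frac1{x_j}+YST\sum\frac{\beta_jx_j}{y_j}-XS^2\sum A_jy_j=0.
\]
\end{prop}
\begin{proof}
Let $F(x)=\prod_{L}(x-r_L)$, where $L$ runs over a variable block. The coefficients of $F$ are rational functions on $Z$. The functions $g_i=F(q_i)$ and $h_j=F(c_j)$ have zeros and poles only over $t=\infty$. The line of slope $i$ through $(j,0)$ is $[i,-ij]$, so their leading terms are:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&g_1&g_2&h_j\\ \hline
U_1^+&X\alpha_1^3/t&Y\delta^3&-\rho_jc'(c_j)x_j^3/t\\
U_1^-&-\delta^3t&\alpha_2^3&-y_j^3t\\
U_2^+&-X\delta^3&Y\alpha_2^3/t&-\rho_jc'(c_j)y_j^3/t\\
U_2^-&\alpha_1^3&\delta^3t&-x_j^3t\\
V_j^+&\omega^jx_j\delta^2\alpha_1^2\sigma&\omega^{-j}y_j\delta^2\alpha_2^2\sigma&\rho_jx_j^2y_j^2\sigma^2\\
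V_j^-&-\omega^{-j}X\delta\alpha_1/(x_j\sigma)&\omega^jY\delta\alpha_2/(y_j\sigma)&c'(c_j)x_jy_j/\sigma^2
\end{array}
\]
For $n\ne j$, the function $h_n$ has leading term $(c_j-c_n)x_n^2y_n^2/\sigma$ at $V_j^+$ and a simple zero at $V_j^-$. By the residue of a function $g$ we mean that of $g\,dz$.

\medskip\noindent\emph{Step 1: equations \eqref{cube} and \eqref{alpha}.}
The residues of $g_1$ and $g_2$ at $V_j^-$ are $-X\delta\alpha_1A_j$ and $Y\delta\alpha_2B_j$. So their residues at the remaining simple poles $U_1^-$ and $U_2^-$ are $X\delta\alpha_1S$ and $-Y\delta\alpha_2T$. In particular $ST\ne0$.

The function $\chi=g_1/g_2$ has just two poles, $U_1^-$ and $U_2^+$. As $t$ has the same residue at $U_2^+$ and $U_2^-$, the residues of $\chi$ are $X\delta\alpha_1S/\alpha_2^3$ and $X\delta\alpha_2T/\alpha_2^3$. Their sum vanishes, so $\alpha_1=\lambda T$ and $\alpha_2=-\lambda S$ for some $\lambda\ne0$. We record
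\begin{equation}\label{chi}
R:=\operatorname{Res}_{U_1^-}\chi=-\frac{X\delta T}{\lambda^2S^2},\qquad
\chi(V_j^+)=\frac{T^2B_j}{S^2A_j},\qquad \chi(V_j^-)=\frac{XTA_j}{YSB_j}.
\end{equation}

Since $\tau$ is a translation of order 2, there is a function $w_j$ with divisor $V_k^-+V_l^--V_k^+-V_l^+$ and $w_j(V_j^-)=1$. We have $\sum w_j=1$. Otherwise $\sum w_j-1$ would have divisor $\sum(V_j^--V_j^+)$, which is not principal. Each function $g_iw_j$ has only two poles, and the residue theorem gives
\[w_j(U_1^-)=A_j/S,\qquad w_j(U_2^-)=B_j/T.\]
Comparing divisors, $h_j=e_jw_j^3g_1g_2$ with a constant $e_j$. The leading terms at $U_2^-$ and at $V_j^-$ give
\[
e_j=-\Big(\frac{x_jy_j}{\beta_j\lambda\delta}\Big)^3,\qquad e_j=\frac{c'(c_j)x_j^2y_j^2}{XY\delta^2\lambda^2ST}.
\]
Hence $\beta_j^3=-\frac{XYST}{\lambda\delta}\cdot\frac{x_jy_j}{c'(c_j)}$. Summing over $j$ and using $\sum x_jy_j/c'(c_j)=1$, we get $\kappa=-XYST/(\lambda\delta)$. This proves \eqref{cube} and \eqref{alpha}. It also gives $e_j=-c'(c_j)x_j^2y_j^2/(\kappa\lambda^3\delta^3)$.

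\medskip\noindent\emph{Step 2: the equation $E=0$.}
The function $G=F'(q_1)/F(q_1)=\sum_L1/(q_1-r_L)$ has poles only at the $V_j^\pm$, with leading terms $\pm\omega^j/(\alpha_1\sigma)$. Also $G(U_1^-)=3/\delta$ and $G(U_2^+)=3/\delta-\sum1/x_j$. By \eqref{chi}, the residue theorem for $\chi G$ reads
\[
R\sum\frac1{x_j}+\frac{T}{\lambda S^2}\sum\frac{\beta_jx_j}{y_j}-\frac{X}{\lambda YS}\sum A_jy_j=0.
\]
Multiplying by $\lambda YS^3$ gives $E=0$.

\medskip\noindent\emph{Step 3: the simple poles of $f$.}
By the residue theorem and $\sum w_j=1$, there is a number $\varrho$, independent of $j$, such that $w_k$ and $w_l$ have residues $\varrho$ and $-\varrho$ at $V_j^+$. The function $g_1w_kw_l$ has poles only at $U_1^-$ and $V_j^+$. So $X\delta\alpha_1A_kA_l/S=\varrho^2\delta^2\alpha_1^2/A_j$, that is,
\[\varrho^2=\Pi/(\delta\lambda ST).\]
Next compare the leading terms of $h_k=e_kw_k^3g_1g_2$ at $V_j^+$, using \eqref{cube} and $c'(c_j)c'(c_k)=(c_j-c_k)\Delta$. The result is $\varrho^3=-\kappa^2/(\Delta\delta\lambda S^2T^2)$. Dividing, we obtain $\varrho=1/\nu$.

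The product $w_j\cdot(w_j\circ\tau)$ is a non-zero constant $n_j$. Thus $w_j(V_j^+)=n_j$ and $w_j(U_2^+)=n_jT/B_j$. The residue theorem for $\chi w_j$ gives
\[
\frac{T^2}{\nu S^2}\Big(\frac{B_l}{A_l}-\frac{B_k}{A_k}\Big)+R\Big(\frac{A_j}{S}-\frac{n_jT}{B_j}\Big)=0.
\]
Since $XA_0A_1A_2=\Pi$ and $\nu^2\Pi=\delta\lambda ST$, this says $n_j=N_j$. In particular $\mu_j\ne0$, so $\dd$ is admissible. The leading terms of $h_j=e_jw_j^3g_1g_2$ at $V_j^+$ now give
\[\rho_j=\frac{e_jN_j^3\delta^4\lambda^4S^2T^2}{x_jy_j}=\frac{XY\mu_j^3}{c'(c_j)}.\]
So $f$ and $f_\dd$ have the same principal part at $c_j$.

\medskip\noindent\emph{Step 4: three odd functions.}
Call a function $\psi$ on $Z$ odd if $\psi\circ\tau=-\psi$. An odd function is determined by its principal parts. Let $\psi_j$ be the odd function whose only poles are simple poles at $V_j^\pm$, with residues $\pm1$. In this step and the next, a prime denotes $d/dz$. Comparing principal parts gives
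\[
\psi_k+\psi_l=-\frac{w_j'}{w_j}=\nu\Big(N_k\frac{w_l}{w_k}-N_l\frac{w_k}{w_l}\Big),\qquad
\psi_l-\psi_k=\nu\Big(w_j-\frac{N_j}{w_j}\Big).
\]
In particular, the logarithmic derivative of $w_l/w_k$ is $\psi_l-\psi_k$. At $V_j^+$ we have $w_j=N_j$ and $w_l/w_k=-1$. Therefore, at this point,
\begin{align*}
\psi_k+\psi_l&=\nu(N_l-N_k),&\psi_k'+\psi_l'&=-\nu^2(N_k+N_l)(N_j-1),\\
\psi_l-\psi_k&=\nu(N_j-1),&\psi_l'-\psi_k'&=-\nu^2(N_j+1)(N_l-N_k).
\end{align*}
Solving and shifting indices, we find
\begin{equation}\label{psi}
\psi_j(V_k^+)+\psi_j(V_l^+)=\nu(N_k-N_l),\qquad \psi_l'(V_k^+)=\nu^2(N_j-N_kN_l).
\end{equation}

\medskip\noindent\emph{Step 5: the triple poles of $f$.}
Put $q_0=\infty$, and define $\gamma_i,\eta_i$ for the moment by
\[\xi_i(r_{[i,0]})=\epsilon_i(\sigma^{-1}+\eta_i\sigma)+\gamma_i+O(\sigma^2).\]
Then $f-\epsilon_i((\xi_i-\gamma_i)^3-3\eta_i\xi_i)$ is regular at $q_i$. It remains to prove \eqref{gamma} and \eqref{eta}.

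For $\xi\in\cc(x)$, let $\hat\xi$ be the sum of the $\xi(r_L)$ over a block, minus the sum over its complement. This is an odd function on $Z$. At $V_j^+$ its expansion is
\begin{equation}\label{hat}
\hat\xi=\xi(r_{[j]})-\xi(r_{[k]})-\xi(r_{[l]})+\sum_{n=0}^2\epsilon_n\Big(2\xi(r_{[n,-nj]})-\sum_{m=0}^2\xi(r_{[n,m]})\Big).
\end{equation}
So $\hat\xi_i$ has leading term $2\omega^{ij}/\sigma$ at $V_j^+$. It has no poles other than the $V_j^\pm$. For $\Xi_j=\sum_i\omega^{-ij}\xi_i$ it follows that $\hat\Xi_j=6\beta_j\psi_j$.

Add the constant terms of $\hat\Xi_j$ at $V_k^+$ and $V_l^+$. With the convention $\xi_i(q_i)=\gamma_i$, equations \eqref{psi} and \eqref{hat} give
\[\Xi_j(q_1)+\Xi_j(q_2)-\Xi_j(q_0)-\Xi_j(c_j)=3\nu\beta_j(N_k-N_l).\]
This is \eqref{gamma}. Next let $g_{in}$ be the coefficient of $\sigma$ in $\epsilon_n\xi_i(r_{[n,0]})$. Then $g_{ii}=\eta_i$, $g_{0i}=g_{i0}=-\alpha_i$ for $i=1,2$, and $g_{12}=g_{21}=-\alpha_1\alpha_2/\delta^2$. The coefficient of $\sigma$ in $\hat\Xi_l$ at $V_k^+$ gives
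\[\sum_{i,n}\omega^{-il-nk}g_{in}=3\beta_k\beta_l\,\psi_l'(V_k^+).\]
By \eqref{psi}, this is \eqref{eta}.
\end{proof}

Two labellings of $f$ differ by an element of the centralizer of a translation. This group of order 18 is generated by the translations and the reflection $(j,m)\mapsto(-j,m)$. Vertical translations do not change the point $\dd\in\cX$, and neither do affine changes of $t$. Horizontal translations shift the index $j$. The reflection acts as
\[\iota:\dd\mapsto(\beta_0,\beta_2,\beta_1;c_0,c_2,c_1;q_2,q_1).\]
So $S_3$ acts on $\cX$, and an equivalence class of type $\mathbf C$ determines exactly one $S_3$-orbit. Moreover, the data in Proposition \ref{res} satisfy $E=E\circ\iota=0$.

\subsection{Solving the equations}
Put $b=\sum\beta_j$ and
\[
\Phi=-\frac1\kappa\sum\varphi_jx_j,\qquad \Lambda=\sum\frac{\ell_j(\beta_j-\ell_j')}{A_j},\qquad \Gamma=S\Lambda-b^2.
\]
\begin{lemma}\label{factor}
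On $\cX$ one has $\Phi\circ\iota=-\Phi$ and $E=\Phi\Gamma$. The locus $\Gamma=\Gamma\circ\iota=0$ has dimension at most 1.
\end{lemma}
\begin{proof}
The two identities are verified in the appendix. For the last claim, parametrize the conic \eqref{conic} by the line $\sum\beta_j^2a_j=0$, via $x_j=\beta_j/a_j$. Then $a_0a_1a_2\Gamma$ is a cubic form on this line. Over the set $\Pi\kappa\neq0$, the map $\iota$ extends to the complete conics, since the $y_j$ are linear in the $x_j$.

For $\beta=(1,1,1)$ write $a_j=\omega^ja_++\omega^{-j}a_-$. The cubic form is then $9(3a_+^3-a_-^3)$, and $\iota$ maps $(a_+:a_-)$ to $(a_-:-a_+)$. So the cubic and its transform have no common zero in this fibre. By properness, all common zeros lie over a proper closed subset of the $\beta$-plane.

If the cubic vanishes on a whole fibre, then evaluating it at $a_j=0$ gives
\[(\omega^2\beta_l^2-\omega\beta_k^2)\,\ell_j\,(\beta_j-\ell_j')=0\qquad\text{for all }j.\]
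These three polynomials have no common factor. So this happens for only finitely many $\beta$.
\end{proof}

Now define
\[K=1+6p+s,\qquad D(p,s)=(1-8p)K^2+54p^2K+81p^4,\]
and let $\cS$ be the surface $y^2=(s^2-4p^3)\,D(p,s)$ over $\qq$.

\begin{lemma}\label{quot}
The variety $\cV$ is an irreducible surface. It has a model over $\qq$ for which $f_\dd\in\qq(\cV)(x)$, and for which the field of $S_3$-invariant functions in $\qq(\cV)$ is $\qq(\cS)$.
\end{lemma}
\begin{proof}
The variety $\cV$ is non-empty (see the data in Section \ref{examples}), and its components have dimension at least 2. Its fibre over $\beta$ lies in the intersection of a smooth conic with a line, unless all $\varphi_j$ vanish. The latter happens for only finitely many $\beta$: we have $\sum\varphi_j=-b\kappa$ by the appendix, and $\varphi_0(1,-1,0)\ne0$. Hence every component is a surface dominating the $\beta$-plane.

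On a dense open set we may thus write
\[\beta_j=1+\omega^ju+\omega^{-j}v,\qquad c_j=\omega^jc_++\omega^{-j}c_-,\qquad p=uv,\quad s=u^3+v^3.\]
Let $*$ denote the exchange of $u$ and $v$. Expanding gives
\[\beta_j^3=K+\omega^jK_++\omega^{-j}K_+^*,\qquad \varphi_j/3=-K+\omega^j\varphi_++\omega^{-j}\varphi_-,\]
where
\[K_+=3(1+p)u+3v^2,\quad \varphi_+=(2+6p+2s)u+3(1+p)v^2,\quad\varphi_-=(1-3p-2s)v-3pu^2.\]
Note that $\varphi_++\varphi_-^*=K_+$. Equations \eqref{lagr} and \eqref{line} become
\begin{gather*}
Kq_1=-\varphi_-c_+-\varphi_+c_-,\qquad Kq_2=-\varphi_+^*c_+-\varphi_-^*c_-,\\
Kq_1q_2=K_+c_+^2+K_+^*c_-^2-Kc_+c_-.
\end{gather*}
Eliminating $q_1,q_2$ leaves the single equation
\begin{equation}\label{quad}
Hc_+^2+H_0c_+c_-+H^*c_-^2=0,
\end{equation}
with $H=\varphi_-\varphi_+^*-KK_+$ and $H_0=\varphi_+\varphi_+^*+\varphi_-\varphi_-^*+K^2$. Its discriminant is
\begin{equation}\label{disc}
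H_0^2-4HH^*=(1-3p+s)^2D(p,s);
\end{equation}
the expanded coefficients are listed in the appendix.

As a quadratic polynomial in $s$, $D$ has discriminant $2592p^4(1+p)\ne0$ and is not proportional to $s^2-4p^3$. So it is not a square in the $S_3$-extension $\cc(u,v)$ of $\cc(p,s)$. Hence $\cV$ is irreducible, and it has a model over $\qq$ with function field $\qq(u,v,\sqrt D)$, where
\[\sqrt D=\frac{Hc_+/c_--H^*c_-/c_+}{1-3p+s}.\]
This element is invariant under shifts of $j$ and changes sign under $\iota$. So the invariant functions are generated by $p$, $s$ and $y=(u^3-v^3)\sqrt D$, which satisfy the equation of $\cS$.

Finally, fix the scale of $x$ by $q_1+q_2=1$. Replacing $\omega$ by $\omega^2$, with $u,v,c_\pm,q_i$ fixed, amounts to replacing $j$ by $-j$. It fixes $S,T,\lambda$ and changes the signs of $\Delta$ and $\nu$. By \eqref{mu}--\eqref{eta} it sends $\mu_j,N_j$ to $\mu_{-j},N_{-j}$ and fixes $\gamma_i,\eta_i$. So it fixes $f_\dd$.
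\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}
Let $\cW\subset\cX$ be the set of data of labelled functions with monodromy group $M_{11}$ and type $\mathbf C$. Labelled functions form an algebraic variety, over which $Z$ varies in a smooth family with sections $V_j^+$. So $\dd$ depends algebraically on the labelled function, and $\cW$ is constructible.

By Proposition \ref{res} and Lemma \ref{factor}, $\cW\setminus\cV$ has dimension at most 1. The datum determines the function up to equivalence, and $\cH$ is non-empty of pure dimension 2. It follows that the functions with datum in $\cV$ are dense in $\cH$, and that $\cW$ contains a dense open subset of the irreducible surface $\cV$. This proves the last assertion of a).

\medskip\noindent\emph{Proof of a).}
Let $\dd\in\cV$, and choose $\dd'\in\cW\cap\cV$ close to it. The pole orders are constant in our family, so the 16 finite critical values, counted with multiplicity, vary continuously. A small loop around a finite branch point of $f_\dd$ has the same monodromy for $f_\dd$ and $f_{\dd'}$. Thus the monodromy group $G$ of $f_\dd$ is a transitive subgroup of $M_{11}$. If the loop encloses $n$ branch points of $f_{\dd'}$, its monodromy has index $4n$, so $n\le2$. There are two cases.
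\begin{itemize}
\item[(i)] There are at least four branch points. Then $G$ is generated by elements of order 2 and 3.
\item[(ii)] There are three branch points, and the two finite ones have index 8.
\end{itemize}
Suppose $G\le M_{10}$. The subgroup $A_6$ is intransitive, and the elements of $M_{10}$ outside it have order 4 or 8. So we are in case (ii), and the type is $(3A,4A,4A)$.

Suppose $G\le3^2{:}SD_{16}$. In case (i), $G$ preserves the set of horizontal and vertical lines. In case (ii), its image in $SD_{16}$ is cyclic of order at most 4, and acts on the four directions through a group of order at most 2. Both contradict transitivity.

\medskip\noindent\emph{Proof of b).}
Place the branch point of class $3A$ of the function $f$ at $\infty$. The other indices lie in $\{4,8,10\}$ and add up to 16, so each is 4 or 8. We claim that $f$ is a limit of functions with monodromy group $M_{11}$ and type $\mathbf C$.

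Let $t_0$ be a branch point whose branch cycle $g$ has index 8, and write $g=g'g''$ with involutions in $M_{11}$. The cover of a disc with branch cycles $g',g''$ has Euler characteristic 4 and four boundary circles. So it consists of four discs, one for each cycle of $g$. By Riemann's existence theorem, the disc belonging to a cycle of length $e$ is mapped by a polynomial of degree $e$ with critical values in $\{t_0\pm\varepsilon\}$. By rescaling, we can make this polynomial tend to $t_0+w^e$ as $\varepsilon\to0$.

Substitute these polynomials for the local forms $t_0+w^e$ of $f$, matching the sheets and interpolating on fixed annuli. This gives quasiregular maps which tend to $f$ and whose Beltrami coefficients tend to 0. By the measurable Riemann mapping theorem, they become rational after composition with homeomorphisms tending to the identity. Doing this at each such $t_0$ proves the claim.

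By the density shown above, $f$ is therefore a limit of labelled functions with data $\dd_n\in\cV$. All of these have the same pole orders as $f$. After passing to a subsequence and normalizing $x$, the $c_j,q_i$ converge to distinct numbers, and the $\alpha_i,\rho_j$ converge to non-zero numbers. Scale $\beta$ so that $\kappa=1$. By \eqref{cube}, we may assume that the $\beta_j$ also converge to non-zero numbers. The limit datum $\dd$ has $ST\ne0$ by \eqref{alpha}, and $\mu_j\ne0$ because $\rho_j=XY\mu_j^3/c'(c_j)$. So $\dd\in\cV$, and $f-f_\dd$ is constant by continuity.

\medskip\noindent\emph{Proof of c).}
Since $22\equiv2\pmod4$, the number of branch points of index 6 or 10 is odd. By the branch cycle argument (see \cite{Voe}), algebraically conjugate classes occur equally often in a regular Galois extension of $\qq(t)$. So the number of branch points of index 10 is even, and the class $3A$ occurs once or three times. In the first case b) applies. In the second case the type is $(2A,3A,3A,3A)$, and Proposition \ref{res} applies.\qed

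\subsection{Two members with small coefficients}\label{examples}
Let $\theta=\sqrt[3]2$ and $\theta_j=\omega^j\theta$. Take $c_j=\theta_j^2/2$, $q_1=0$ and $q_2=1$. Then $x_jy_j/c'(c_j)=(1-\theta_j)/3$. Because $(1-\theta+\theta^2)^3=9(\theta-1)$, condition \eqref{cube} holds for $\beta_j=1-\theta_j+\theta_j^2$, and hence also for $\beta_j=\theta_j(1-\theta_j+\theta_j^2)$. In both cases $c_+=\varphi_+=0$, so \eqref{line} holds. With $\sqrt{-3}=\omega-\omega^2$, the remaining quantities are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cc}
\beta_j&1-\theta_j+\theta_j^2&2+\theta_j-\theta_j^2\\ \hline
S,\ T&3\theta,\ -6\theta^2&6\theta,\ -3\theta^2\\
\lambda,\ \nu&-1/3,\ 2\sqrt{-3}/3&-1/6,\ \sqrt{-3}/3\\
\mu_j&5-4\theta_j-2\theta_j^2&-1-\theta_j+\theta_j^2\\
\gamma_0,\gamma_1,\gamma_2&-8,\ -2\theta^2,\ 8\theta&1,\ -\theta^2/2,\ 2\theta\\
\eta_0,\eta_1,\eta_2&18,\ 27\theta/2,\ 23\theta^2&0,\ 3\theta/2,\ 2\theta^2
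\end{array}
\]
So both data lie in $\cV$. Up to an additive constant, the first gives
\[f_\dd=\frac{(x^2+x-1)^5(x^2+16x-16)}{x^3(x-1)^3(x^3-1/2)}.\]
The equation $f_\dd(1/x)=32t$ defines the polynomial \eqref{koenig}. Thus Theorem \ref{main} contains K\"onig's result that this polynomial has Galois group $M_{11}$. The second datum gives
\begin{multline*}
4x^{12}-24x^{11}+60x^{10}-82x^9+114x^8-78x^7+5x^6+9x^5\\
-18x^4+13x^3+6x^2-6x+1-t\,x^3(x-1)^3(2x^3-1).
\end{multline*}
This too has Galois group $M_{11}$ over $\qq(t)$. Indeed, a function of type $(3A,4A,4A)$ has two fibres with only even multiplicities, so it has the form $g+a/g+a'$ with $g\in\cc(x)$ and constants $a,a'$. With our poles, its principal part at 0 would be proportional to that of $x^{-3}(1-x)^{\pm3}$. But here the principal part is $x^{-3}(1-3x-6x^2)$.

\section{The Hurwitz surface and its rational points}
\begin{thm}\label{surface}
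Let $\cH$ be the reduced Hurwitz space of $M_{11}$-covers of type $(2A,2A,2A,2A,3A)$.
\begin{itemize}
\item[a)] $\cH$ is birational over $\qq$ to the surface
\[\cS:\quad y^2=(s^2-4p^3)\Big((1-8p)(1+6p+s)^2+54p^2(1+6p+s)+81p^4\Big).\]
\item[b)] $\cH$ has Kodaira dimension 1. In particular it is not unirational, even over $\cc$.
\item[c)] $\cH$ contains infinitely many curves which are rational over $\qq$. The classes of functions $f\in\qq(x)$ are Zariski dense in $\cH$.
\end{itemize}
\end{thm}
\begin{proof}
a) Normalize $f_\dd=x^3+\cdots$ by $\sum c_j=0$ and $q_1+q_2=1$, and subtract the constant term of its expansion at $\infty$. For $\dd\in\cW\cap\cV$, this normal form depends only on the equivalence class, because all labellings single out the same triple pole $q_0$. It is therefore $S_3$-invariant. By Lemma \ref{quot}, its coefficients lie in $\qq(\cS)$.

We obtain a family of functions of type $\mathbf C$ over a dense open subset $\cS^\circ\subset\cS$, and thus a morphism $\cS^\circ\to\cH$ over $\qq$. Its image is dense by Section \ref{proofmain}. It is generically injective, since an equivalence class determines the $S_3$-orbit of its datum. So it is birational.

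\medskip
b) The projection to the $p$-line is a fibration in curves of genus 1. Consider a curve $y^2=Q_1Q_2$ with $Q_i=a_is^2+2b_is+e_i$. Its Jacobian is $\upsilon^2=\zeta(\zeta^2-2J\zeta+J^2-I)$, where
\[J=a_1e_2+a_2e_1-2b_1b_2,\qquad I=4(b_1^2-a_1e_1)(b_2^2-a_2e_2).\]
In our case $Q_1=s^2-4p^3$ and
\[Q_2=D=(1-8p)s^2+2(1-2p-21p^2)s+1+4p-6p^2+36p^3+81p^4,\]
so that
\[J=1+4p-6p^2+32p^3+113p^4,\qquad I=10368\,p^7(1+p).\]
The discriminant is a constant multiple of $I(J^2-I)^2$. It has degree 24, because $113^2\neq10368$. As $J(0)=1$ and $J(-1)=72$, the polynomials $I$ and $J$ are coprime. So the Weierstrass equation is minimal, with only multiplicative singular fibres and a smooth fibre at $p=\infty$. The Jacobian fibration therefore has Euler number 24.

Let $\pi:\tilde\cS\to\pp^1$ be the relatively minimal smooth projective model of $\cS$ over $\cc$. Up to multiplicity, its fibres have the same Kodaira types as those of the Jacobian. So it also has Euler number 24, and $\chi(\mathcal O_{\tilde\cS})=2$. Let $m_iF_i$ be the multiple fibres. Kodaira's formula (\cite[Chapter V.12]{BHPV}) gives the canonical class
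\[\pi^*\mathcal O\big(\chi(\mathcal O_{\tilde\cS})-2\big)+\sum_i(m_i-1)F_i=\sum_i(m_i-1)F_i.\]
So the Kodaira dimension is 1 as soon as there is a multiple fibre.

A non-multiple fibre has a reduced component, and hence admits a local section. It thus suffices to show that the generic fibre has no point over $\cc((1/p))$. Let $s$ be an element of this field, of degree $d$ in $p$. If $d\le1$, then $Q_1$ and $Q_2$ have degrees 3 and 4. If $d\ge2$, they have degrees $2d$ and $2d+1$. In both cases $Q_1Q_2$ has odd degree and is not a square. The points with $s=\infty$ require a square root of $1-8p$, which does not exist either. So the fibre over $p=\infty$ is multiple.

\medskip
c) We use the method of ramified multisections of Bogomolov and Tschinkel \cite{BT}. Put $p=(1-m^2)/8$. Over $\qq(m)$, the two points $P_\pm$ of the generic fibre with $s=\infty$ and $y/s^2=\pm m$ are rational. Take $P_-$ as the origin.

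The curve has good reduction at $m=0$, because $I(1/8)$ is twice a non-zero rational square, and so differs from both $0$ and $J(1/8)^2$. The point $P_+\ne P_-$ reduces to the origin there. Reduction is injective on torsion in residue characteristic 0, so $P_+$ has infinite order.

Each multiple of $P_+$ defines a map from the $m$-line to a projective model of $\cS$. This map is defined over $\qq$, and its image dominates the $p$-line with degree at most 2. So at most two multiples have the same image. We obtain infinitely many curves which are rational over $\qq$, and the union of their rational points is Zariski dense. By a), every point of $\cS^\circ(\qq)$ gives a function in $\qq(x)$ with monodromy group $M_{11}$ and type $\mathbf C$.
\end{proof}

\noindent{\bf Remark}: All but finitely many of these curves meet $\cS^\circ$. Each of those yields a polynomial $P(m,x)-tQ(m,x)$ with regular Galois group $M_{11}$ over $\qq(m,t)$ and five branch points, whose class in $\cH$ varies with $m$. By b), no family with two or more independent rational parameters can dominate $\cH$.

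\section{Suggestions for further research}
Functions of type $(2A,3A,3A,3A)$ are given by \eqref{formula} as well. By the proof of Theorem \ref{main}a) their data lie outside $\cV$, and hence on the locus $\Gamma=\Gamma\circ\iota=0$. We have not parametrized this locus.

Our computation relies on the curve of blocks having genus 1. It would be useful to extend it to higher genus. A natural test case is the type $(2A,2A,2A,2A,3A)$ in $M_{23}$, proposed in \cite[Section 5]{K}. The group $M_{23}$ has meanwhile been realized over $\qq$ by other means \cite{M23}.

\section{Appendix: The identities in Lemmas \ref{factor} and \ref{quot}}
\subsection{The symmetry of $\Phi$}
We have $\ell_j+\ell_j'+\ell_j''=0$ and $\ell_j\ell_j'\ell_j''=\kappa-\beta_j^3$. Hence
\[\varphi_j=\beta_j(\beta_k^2-\beta_k\beta_l+\beta_l^2)\ell_j'+(\kappa-\beta_j^3)\ell_j''.\]
The first summands add up to $\sum\beta_j^3\ell_j''$, so $\sum\varphi_j=\kappa\sum\ell_j''=-b\kappa$. Let $\bar\varphi_j$ arise from $\varphi_j$ by exchanging $\ell_j'$ and $\ell_j''$. Then $\varphi_j+\bar\varphi_j=-b(\kappa-\beta_j^3)$ and $\sum\bar\varphi_j=-b\kappa$. Using \eqref{conic}, we get
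\[-\kappa\,(\Phi\circ\iota)=\sum\bar\varphi_jy_j=\sum\bar\varphi_jx_j-b\kappa\delta=-\sum\varphi_jx_j=\kappa\Phi.\]

\subsection{The factorization $E=\Phi\Gamma$}
Fix a general $\beta$, and write $x_j=\beta_j/a_j$ with $\sum\beta_j^2a_j=0$. By \eqref{lagr} we have $\beta_j^3y_ky_l/y_j=-\beta_k^3y_l-\beta_l^3y_k$. So $\Theta=YT\sum\beta_jx_j/y_j$ agrees on the conic with a quadratic form in the $x_j$. Also $\sum A_jy_j=\delta S+\sum\omega^{-j}\beta_j$. It follows that $(a_0a_1a_2)^2(E-\Phi\Gamma)$ is a form of degree 5 on the line $\sum\beta_j^2a_j=0$.

We show that this form vanishes at the six points $a_j=0$ and $y_k=y_l=0$. By cyclic symmetry we may take $j=0$. Drop the index from $\ell_0,\ell_0',\ell_0''$, and put
\[m=\beta_1\beta_2,\qquad n=\ell\ell'=\ell''^2-3m,\qquad L=n\ell''=\kappa-\beta_0^3.\]

First let $a\to(0,\beta_2^2,-\beta_1^2)$, so that $x_0\to\infty$. Then
\[\delta\sim-Lx_0/\kappa,\qquad y_0\sim\beta_0^3x_0/\kappa,\qquad X\sim-x_0/m,\qquad S\to S_0=\omega^2\beta_2^2-\omega\beta_1^2.\]
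The three terms of $E/(\delta x_0)$ tend to
\[(\beta_1^6-\beta_2^6)/m,\qquad S_0(\beta_0^2\ell'-L)/\beta_0,\qquad S_0^3/m.\]
We have $S_0^3=\beta_2^6-\beta_1^6-3m^2S_0$ and $\ell\ell''-\ell'^2=-3m$. So the sum of the three limits is
\[S_0(\beta_0^2\ell'-L-3m\beta_0)/\beta_0=S_0(\beta_0-\ell')(\beta_0\ell'+\ell\ell'')/\beta_0.\]
This is also the limit of $\Phi\Gamma/(\delta x_0)$, since $\Phi\sim-\varphi_0x_0/\kappa$ and $\Gamma\sim S_0\ell(\beta_0-\ell')x_0/\beta_0$.

At the second point, $(x_j)=(-\beta_0^3,L,L)$, $\delta=-L$ and $(y_j)=(-\kappa,0,0)$. Substitution gives
\begin{gather*}
S=\frac1n-\frac1{\beta_0^2},\qquad \Theta=\frac{\kappa Ln(n+2m)}m,\qquad \Phi=-\bar\varphi_0=-\ell'\ell''(\beta_0\ell''+n),\\
\Lambda=-\ell\Big(\beta_0^2(\beta_0-\ell')+\frac Lm(\beta_0^2-\beta_0\ell''+n+2m)\Big).
\end{gather*}
With $M=\kappa\big(m\beta_0^2+L\beta_0-n(n+2m)\big)/(m\beta_0^2)$, it follows that $\Gamma=-M/\ell'$ and
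\[E=\kappa\big(2L-2L\ell''/\beta_0+\beta_0\ell''^2\big)+S\Theta=\ell''(\beta_0\ell''+n)M=\Phi\Gamma.\]

\subsection{The discriminant of \eqref{quad}}
Using $u^4=su-pv^2$, one finds $H=-H_1u-H_2v^2$ and
\begin{align*}
H_0&=1+17p+63p^2+63p^3+18p^4+(8+37p+63p^2)s+(7+20p)s^2,\\
H_1&=3(1+6p+10p^2+9p^3)+3(1+6p+7p^2)s,\\
H_2&=1+18p+9p^2-9p^3+(5+18p)s+4s^2.
\end{align*}
Thus $HH^*=pH_1^2+sH_1H_2+p^2H_2^2$, and both sides of \eqref{disc} equal
\begin{multline*}
(1-8p)s^4+(4-26p+6p^2)s^3+(6-30p-9p^2+216p^3+81p^4)s^2\\
+(4-14p-36p^2+324p^3-432p^4-486p^5)s\\
+1-2p-21p^2+108p^3-189p^4-162p^5+729p^6.
\end{multline*}

\end{document}
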